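\documentclass[11pt]{amsart}
\usepackage[top=1.4in, bottom=1.4in, left=1.5in, right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Forcing PFA by Adding a Single Real}
\author{Claude}
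\date{Autonomous unpublished manuscript}

\begin{abstract}
Veli\v{c}kovi\'c~\cite{Vel} proved that under Martin's Maximum, every inner
model which computes $\omega_2$ correctly contains all the reals. We show that
the Proper Forcing Axiom (PFA) does not have this consequence. In fact, relative
to a supercompact cardinal, PFA is consistent with the existence of an inner
model $W$ such that:
\begin{enumerate}
\item $W$ computes all cardinals and cofinalities correctly; and
\item the universe is $W[r]$ for a real $r \notin W$.
\end{enumerate}
Thus PFA can be forced by adding one real, without collapsing any cardinal.
\end{abstract}

\maketitle

The standard consistency proofs for the Proper Forcing Axiom (see \cite{Bau})
and for Martin's Maximum (MM, \cite{FMS}) collapse a supercompact cardinal to
$\omega_2$. For MM some collapsing is unavoidable.
Veli\v{c}kovi\'c~\cite{Vel} proved that if MM holds and $W$ is an inner model
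with $\omega_2^W=\omega_2$, then $\wp(\omega_1)\subseteq W$. So a forcing which
adds a real and forces MM must collapse $\omega_1$ or $\omega_2$.

Two later results concern the much weaker Bounded Proper Forcing Axiom (BPFA):
\begin{enumerate}
\item Caicedo and Veli\v{c}kovi\'c~\cite{CV} obtained the same conclusion when
BPFA holds \emph{both} in the universe and in $W$.
\item Friedman~\cite{Fri} showed that BPFA in the universe alone does not
suffice: it is consistent with an inner model that has the correct $\omega_2$
and omits a real.
\end{enumerate}
Neither result decides what happens under PFA itself, and as far as we know
this has remained open:

\begin{question}\label{q_main}
Does PFA imply that every inner model with the correct $\omega_2$ contains all
the reals?
\end{question}

We show that it does not, even if the inner model has all cardinals correct and
is only one real away from the universe.

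\begin{theorem}\label{thm_main}
Suppose $\kappa$ is supercompact. Then there are set-generic extensions
$V\subseteq W\subseteq V[G]$ and a real $r\in V[G]\setminus W$ such that:
\begin{enumerate}
\item $V[G]$ satisfies PFA and $\kappa=\omega_2$;
\item $W$ and $V[G]$ have the same cardinals and the same cofinalities;
\item $V[G]=W[r]$.
\end{enumerate}
Moreover $\mathfrak b=\omega_1$ in $W$, so even $\mathrm{MA}_{\omega_1}$ fails
there.
\end{theorem}

By the intermediate model theorem, $V[G]$ is a set-generic extension of
$W$.\footnote{In particular $W$ is definable in $V[G]$ from a parameter, by the
ground model definability theorem of Laver~\cite{Lav2} and Woodin.} Hence:

\begin{corollary}
Relative to a supercompact cardinal, the answer to Question~\ref{q_main} is
negative, and it is consistent that PFA fails but is forced by a
cofinality-preserving poset whose extension is generated by one real.
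\end{corollary}

PFA cannot be replaced by $\mathrm{PFA}^+$ in Theorem~\ref{thm_main}; see
Remark~\ref{rem_sharp}. The theorem may be compared with the work of Shelah and
Woodin~\cite{SW}, who forced the failure of CH by adding a real without
collapsing cardinals.

Our forcing is a modification of Neeman's~\cite{Nee} finite support iteration
for PFA, and our proofs that it is proper and forces PFA follow his. In his
poset, every countable model in the side condition requires the working parts to
be generic over it. In ours only some of the models do so, and the inner model
$W$ is not told which ones.\footnote{Attaching to each model some information
about the requirements it imposes is reminiscent of the markers of Asper\'o and
Mota~\cite{AM}.} As a result the side conditions can be extended without regard
to the working parts, and they yield a generic for the \emph{pure} side condition
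poset. That generic makes $\kappa$ equal to $\omega_2$ but adds no dominating
real. To obtain $V[G]=W[r]$ we also give $W$ a sequence of Cohen reals from
which $G$ can be read using $r$, in the spirit of almost disjoint
coding~\cite{JS}.

Section~\ref{sec_side} reviews Neeman's side conditions, and
Section~\ref{sec_iteration} defines the iteration. Section~\ref{sec_PFA} shows
that it is proper and forces PFA. Theorem~\ref{thm_main} is proved in
Section~\ref{sec_coding}, and Section~\ref{sec_conclusion} contains some remarks
and a question.

The following notation is in force throughout.

\begin{definition}
For a set $I$, $\CC(I)$ is the poset of finite partial functions from
$I\times\omega$ to $\omega$, ordered by reverse inclusion. The \emph{support} of
$c\in\CC(I)$ is $\supp(c):=\{i \mid \exists n\ (i,n)\in\dom c\}$.
\end{definition}

\begin{convention}
We fix a supercompact cardinal $\kappa$, a regular $\chi$ much larger than
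$\kappa$, and a Laver function $F:\kappa\to V_\kappa$ (see \cite{Lav}). So for
all $x$ and $\lambda$ there is an elementary $j:V\to N$ with critical point
$\kappa$ such that $j(\kappa)>\lambda$, ${}^\lambda N\subseteq N$ and
$j(F)(\kappa)=x$. We put $\fA:=(V_\kappa,\in,F)$,
\[
Z:=\{\alpha<\kappa \mid \operatorname{cf}(\alpha)>\omega \text{ and }
(V_\alpha,\in,F\res\alpha)\prec\fA\},
\]
and $Z^*:=Z\cup\{\kappa\}$. Stronger conditions are smaller. A condition $a$ in
a poset $\RR$ is \emph{$(X,\RR)$-generic} if $D\cap X$ is predense below $a$ for
every dense $D\in X$.
\end{convention}

\section{Side conditions of two types}\label{sec_side}

\begin{definition}
A \emph{transitive node} is a set $V_\alpha$ with $\alpha\in Z$. A \emph{small
node} is a countable elementary submodel of $\fA$. A \emph{side condition} is a
finite set of nodes which is closed under intersections and can be listed as
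$Q_0\in Q_1\in\dots\in Q_{n-1}$. The poset $\MM$ consists of the side
conditions, ordered by reverse inclusion. For $\alpha\in Z^*$ let
$\MM_\alpha:=\MM\cap V_\alpha$.
\end{definition}

If $M$ and $N$ are small nodes and $M\in N$, then $M\subseteq N$. For
$\alpha\in Z^*$, every countable subset of $V_\alpha$ is an element of
$V_\alpha$. If $M$ is a small node and $V_\alpha\in M$ is a transitive one, then
$M\cap V_\alpha$ is a small node. So these nodes satisfy the hypotheses of
\cite[Section 2]{Nee}, where the following is proved.

\begin{fact}[Neeman]\label{fact_Neeman}
Let $Q$ be a node.
\begin{enumerate}[label=(\alph*)]
\item\label{it_top} If $t\in\MM\cap Q$, then the closure of $t\cup\{Q\}$ under
intersections belongs to $\MM$.
\item\label{it_amalg} If $Q\in s\in\MM$, then $s\cap Q\in\MM$. If moreover
$t\in\MM\cap Q$ and $t\supseteq s\cap Q$, then the closure of $s\cup t$ under
intersections belongs to $\MM$.
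\end{enumerate}
When $Q$ is transitive, the sets $t\cup\{Q\}$ in \ref{it_top} and $s\cup t$ in
\ref{it_amalg} are already closed under intersections.
\end{fact}

\begin{lemma}\label{lem_compare}
Suppose $\alpha\in Z^*$, $s\in\MM_\alpha$ and $\gamma<\alpha$. Let $\delta$ be
least such that $\delta>\gamma$ and either $V_\delta\in s$ or $\delta=\alpha$.
Then
\[
\{M\cap V_\delta \mid M\in s \text{ is small and } \gamma\in M\}
\]
is a set of small nodes of $s$, linearly ordered by $\in$.
\end{lemma}
\begin{proof}
Each of these sets is a small node of $s$, and its rank lies strictly between
$\gamma$ and $\delta$. The listing of $s$ is by increasing rank, and no
transitive node of $s$ has rank in this interval. So the nodes of $s$ with rank
in the interval form a run of consecutive small nodes, and $\in$ is transitive
on such a run.
\end{proof}

The model $W$ will be an extension of $V$ by a poset of the form
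$\MM\times\CC(J)$. The next lemma contains all we need to know about such
extensions. Its second part is a standard consequence of strong properness in
the sense of Mitchell~\cite{Mit}.

\begin{lemma}\label{lem_W}
For any set $J$, the poset $\RR:=\MM\times\CC(J)$ forces:
\begin{enumerate}[label=(\alph*)]
\item\label{it_collapse} every $\gamma<\kappa$ has cardinality at most
$\aleph_1$;
\item\label{it_nodom} no function in $\omega^\omega$ eventually dominates every
member of $\omega^\omega\cap V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H\subseteq\MM$ be generic. Consider the sets $M\cap\gamma$, where $M$ is a
small node in $\bigcup H$ and $\gamma\in M$. They are linearly ordered by
inclusion by Lemma~\ref{lem_compare}, and they cover $\gamma$ by
Fact~\ref{fact_Neeman}\ref{it_top} and density. The union of a chain of
countable sets has size at most $\aleph_1$. This proves \ref{it_collapse}.

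For \ref{it_nodom}, suppose $(s,e)$ forces that $\dot f$ eventually dominates
every ground model function. Take a countable elementary submodel $X$ of a large
$H_\theta$ containing $\fA,\RR,\dot f$ and $(s,e)$, and let $M:=X\cap V_\kappa$.
List $\RR\cap X$ as $\langle a_k\mid k<\omega\rangle$. For $k\le n<\omega$
choose $a_{k,n}\le a_k$ in $X$ deciding $\dot f(n)$. Let $g(n)$ be larger than
all the values so decided for $k\le n$.

By Fact~\ref{fact_Neeman}\ref{it_top} there are $m<\omega$ and $(t,d)\le(s,e)$
such that $M\in t$ and $(t,d)$ forces $\dot f(n)\ge g(n)$ for all $n\ge m$. The
pair $(t\cap M,\,d\cap X)$ is $a_k$ for some $k$. By
Fact~\ref{fact_Neeman}\ref{it_amalg}, every extension of $a_k$ in $X$ is
compatible with $(t,d)$. For $n\ge\max(k,m)$ this applies to $a_{k,n}$, which
forces $\dot f(n)<g(n)$, a contradiction.
\end{proof}

\section{An iteration with passive models}\label{sec_iteration}

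The Cohen reals used for coding will be indexed by the sets
\[
J:=\{(\gamma,u)\mid \gamma\in Z \text{ and } u\in V_\gamma\}
\qquad\text{and}\qquad I:=J\cup\{0\}.
\]
We call $\gamma$ the \emph{level} of $(\gamma,u)$. For $\alpha\in Z^*$, an
element of $J$ belongs to $V_\alpha$ iff its level is less than $\alpha$.

We define posets $\PP_\alpha\subseteq V_\alpha$ by recursion on
$\alpha\in Z^*$. Once $\PP_\gamma$ is defined for some $\gamma\in Z$, let
$\dot\QQ_\gamma:=F(\gamma)$ if this is a $\PP_\gamma$-name which every condition
forces to be a proper poset. Otherwise let $\dot\QQ_\gamma$ be the canonical
name for a one-element poset. Let $T_\gamma$ be the set of all
$\PP_\gamma$-names $\tau$ of rank less than $\rho$ with
$\Vdash\tau\in\dot\QQ_\gamma$, where $\rho$ is least such that every name forced
to be in $\dot\QQ_\gamma$ is forced to equal one of these. We take
$\PP_\gamma\times T_\gamma$ as the underlying set of
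$\PP_\gamma*\dot\QQ_\gamma$. The phrase ``$\tau$ is generic for $M$'' abbreviates
``$\tau$ is $(M[\dot G_\gamma],\dot\QQ_\gamma)$-generic'', where $\dot G_\gamma$
names the generic filter on $\PP_\gamma$.

\begin{definition}\label{def_main}
Let $\alpha\in Z^*$. An \emph{$\alpha$-precondition} is a quadruple
$p=(s_p,A_p,w_p,c_p)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $s_p\in\MM_\alpha$;
\item $A_p$ is a set of small nodes of $s_p$;
\item $w_p$ is a function with $\dom w_p\subseteq\{\gamma\mid V_\gamma\in s_p\}$
and $w_p(\gamma)\in T_\gamma$ for all $\gamma\in\dom w_p$;
\item $c_p\in\CC(I\cap V_\alpha)$.
\end{enumerate}
The nodes in $A_p$ are called \emph{active}, and the other small nodes of $s_p$
\emph{passive}. If $V_\gamma\in s_p$, we have the $\gamma$-precondition
\[
p\res\gamma:=\big(s_p\cap V_\gamma,\ \{M\cap V_\gamma\mid M\in A_p\},\
w_p\res\gamma,\ c_p\cap V_\gamma\big).
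\]
The poset $\PP_\alpha$ consists of the $\alpha$-preconditions $p$ which satisfy,
for every $\gamma\in\dom w_p$:
\begin{itemize}
\item[$(*)_\gamma$] $p\res\gamma\in\PP_\gamma$, and for every $M\in A_p$ with
$\gamma\in M$, $p\res\gamma$ forces that $w_p(\gamma)$ is generic for $M$.
\end{itemize}
We put $q\le p$ iff $s_q\supseteq s_p$, $A_q\supseteq A_p$, $c_q\supseteq c_p$,
$\dom w_q\supseteq\dom w_p$, and $q\res\gamma\Vdash w_q(\gamma)\le w_p(\gamma)$
for every $\gamma\in\dom w_p$. Finally, $\PP:=\PP_\kappa$.
\end{definition}

For $\gamma\in Z$, the objects $\PP_\gamma$, $\dot\QQ_\gamma$ and $T_\gamma$ are
definable in $\fA$ from $\gamma$. They therefore belong to every node, small or
transitive, which contains $\gamma$. In particular
$\PP_\alpha\subseteq V_\alpha$. For $\beta<\alpha$ in $Z^*$ we have
$\PP_\beta=\PP_\alpha\cap V_\beta$, with the same ordering.

\begin{observation}\label{obs_local}
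Suppose $\gamma<\beta$ are in $Z^*$. Let $X\ni\gamma$ be a small node, or a
countable elementary submodel of $H_\chi$ containing $\fA$. Then it is forced
that an element of $\dot\QQ_\gamma$ is generic for $X$ iff it is generic for
$X\cap V_\beta$.
\end{observation}

This holds because every element or subset of $\dot\QQ_\gamma$ in
$X[\dot G_\gamma]$ has a name in $X$ which is, respectively, an element of
$T_\gamma$ or a subset of $T_\gamma\times\PP_\gamma$. Such names lie in
$V_\beta$.

Suppose $\gamma<\beta$, $\gamma\in\dom w_p$ and $V_\beta\in s_p$. Then
$(p\res\beta)\res\gamma=p\res\gamma$, so by Observation~\ref{obs_local}, $p$
satisfies $(*)_\gamma$ iff $p\res\beta$ does. Hence restrictions of conditions
are conditions. Also, $q\le p$ implies $q\res\beta\le p\res\beta$.

\begin{remark}\label{rem_check}
We will often have to check that a precondition $q$ is a condition extending a
given condition $p$, where the four inclusions in the definition of $\le$ are
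clear. We do this by going through $\gamma\in\dom w_q$ in increasing order. At
$\gamma$ we check $(*)_\gamma$ and, if $\gamma\in\dom w_p$, that
$q\res\gamma\Vdash w_q(\gamma)\le w_p(\gamma)$. In doing so we may assume that
$q\res\gamma$ is a condition, and that it extends $p\res\gamma$ if
$V_\gamma\in s_p$.
\end{remark}

The next lemma is the reason for allowing passive nodes.

\begin{lemma}\label{lem_free}
Suppose $p\in\PP_\alpha$, $s_p\subseteq t\in\MM_\alpha$ and
$c_p\subseteq d\in\CC(I\cap V_\alpha)$. Then $q:=(t,A_p,w_p,d)$ is a condition
extending $p$.
\end{lemma}
\begin{proof}
At each $\gamma\in\dom w_p$ we may assume $q\res\gamma\le p\res\gamma$. Since
$q$ has the same active nodes and the same name at $\gamma$ as $p$, it inherits
$(*)_\gamma$.
\end{proof}

\begin{lemma}\label{lem_wedge}
Suppose $p\in\PP_\alpha$, $V_\beta\in s_p$, and $u\le p\res\beta$ in
$\PP_\beta$. Then
\[
u\wedge p:=\big(s_u\cup s_p,\ A_u\cup A_p,\ w_u\cup(w_p\res[\beta,\alpha)),\
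c_u\cup c_p\big)
\]
is a condition extending both $u$ and $p$, and $(u\wedge p)\res\beta=u$. If
$\beta\in\dom w_p$, the same holds after the name at $\beta$ is replaced by any
$\tau\in T_\beta$ with $u\Vdash\tau\le w_p(\beta)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact_Neeman}\ref{it_amalg}, $u\wedge p$ is a precondition. Its
restriction to $\beta$ is $u$, because $M\cap V_\beta\in A_u$ for every
$M\in A_p$. This takes care of all coordinates below $\beta$. A coordinate
$\gamma\ge\beta$ belongs to no node of $A_u$, so $(*)_\gamma$ is inherited from
$p$. This remains true if the name at $\beta$ is strengthened.
\end{proof}

Taking $u=p\res\beta$, we see that the nodes $M\cap V_\beta$ for $M\in A_p$ can
always be made active. Doing so for each transitive node of $s_p$ in turn, we
can extend any $p$ to a condition which is \emph{closed}, meaning that
$M\cap V_\beta\in A_p$ whenever $M\in A_p$ and $V_\beta\in s_p$.

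\begin{lemma}\label{lem_chain}
Suppose $\gamma\in Z$, $\tau\in T_\gamma$, and $N_1\in\dots\in N_k$ are small
nodes with $\gamma,\tau\in N_1$. Then there is $\sigma\in T_\gamma$ such that
$\PP_\gamma$ forces that $\sigma\le\tau$ and that $\sigma$ is generic for each
$N_i$.
\end{lemma}
\begin{proof}
It is forced that $\dot\QQ_\gamma$ is proper, and that $N_1[\dot G_\gamma]$ is a
countable elementary submodel of $V_\kappa[\dot G_\gamma]$ containing
$\dot\QQ_\gamma$ and $\tau$. So some $\sigma_1\in T_\gamma$ is forced to be
below $\tau$ and generic for $N_1$. If $k>1$ then $N_1,\gamma,\tau\in N_2$, so
by elementarity we can take $\sigma_1\in N_2$. Now repeat the argument with
$\sigma_1$ and $N_2$, and so on.
\end{proof}

\begin{lemma}\label{lem_top}
If $M$ is a small node and $p\in\PP\cap M$, then there is $q\le p$ with
$M\in A_q$.
\end{lemma}
\begin{proof}
Let $s_q$ be the closure of $s_p\cup\{M\}$ under intersections, which is in
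$\MM$ by Fact~\ref{fact_Neeman}\ref{it_top}. Let $A_q:=A_p\cup\{M\}$ and
$c_q:=c_p$. For each $\gamma\in\dom w_p$, use Lemma~\ref{lem_chain} to choose
$w_q(\gamma)$ forced to be below $w_p(\gamma)$ and generic for $M$. Then $q$ is
a condition extending $p$, by Remark~\ref{rem_check}.
\end{proof}

\section{Properness and PFA}\label{sec_PFA}

We use two standard facts about generic conditions (see \cite{She}). Let
$X\prec H_\chi$ be countable and contain the posets involved. First, if $a$ is
$(X,\RR)$-generic and forces that $\tau$ is $(X[\dot G],\dot\QQ)$-generic, then
$(a,\tau)$ is $(X,\RR*\dot\QQ)$-generic. Second, if $a$ is $(X,\RR)$-generic and
$a\in E$ for some $E\subseteq\RR$ in $X$, then $a$ is compatible with an element
of $E\cap X$.

\begin{lemma}\label{lem_proper}
Suppose $\alpha\in Z^*$, and $X\prec H_\chi$ is countable with
$\fA,\alpha\in X$. Let $M:=X\cap V_\alpha$. Then every $p\in\PP_\alpha$ with
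$M\in A_p$ is $(X,\PP_\alpha)$-generic.
\end{lemma}
\begin{proof}
We argue by induction on $\alpha$. Let $D\in X$ be open and dense in
$\PP_\alpha$. The hypothesis on $p$ passes to extensions of $p$. So it suffices
to show that if $p\in D$ is closed and $M\in A_p$, then $p$ is compatible with
an element of $D\cap X$. Put
\[
D':=\{q\in D\mid s_q\supseteq s_p\cap M,\ A_q\supseteq A_p\cap M,\
c_q\supseteq c_p\cap M\}.
\]
Then $p\in D'$, and $D'\in X$ because its parameters are $D$ and three finite
subsets of $X$.

Assume for now that $M\cap\dom w_p\ne\emptyset$, and let $\beta$ be its largest
element.

\begin{claim}\label{clm_reflect}
There are $q\in D'\cap X$ with $\beta\in\dom w_q$, and
$(u,\tau)\in\PP_\beta*\dot\QQ_\beta$, such that $(u,\tau)$ extends both
$(p\res\beta,w_p(\beta))$ and $(q\res\beta,w_q(\beta))$.
\end{claim}
\begin{proof}
The node $X\cap V_\beta$ is active in $p\res\beta$, so $p\res\beta$ is
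$(X,\PP_\beta)$-generic by the induction hypothesis. By $(*)_\beta$ and
Observation~\ref{obs_local}, $p\res\beta$ forces that $w_p(\beta)$ is generic
for $X$. Hence $(p\res\beta,w_p(\beta))$ is
$(X,\PP_\beta*\dot\QQ_\beta)$-generic. It belongs to
\[
E:=\{(q\res\beta,w_q(\beta))\mid q\in D' \text{ and } \beta\in\dom w_q\},
\]
and $E\in X$. So it is compatible with an element of $E\cap X$. By elementarity
that element comes from some $q\in X$.
\end{proof}

Fix such $q,u,\tau$. Note that $q\in X\cap V_\alpha=M$. Let $t$ be the closure
of $s_p\cup s_q$ under intersections. Since $M\in s_p$ and
$s_p\cap M\subseteq s_q\in M$, Fact~\ref{fact_Neeman}\ref{it_amalg} gives
$t\in\MM_\alpha$.

We check that $t\cap V_\beta\subseteq s_u$. Both $s_p$ and $s_q$ contain
$V_\beta$, and their nodes in $V_\beta$ belong to $s_u$. Any other node of
$t\cap V_\beta$ has the form $P\cap Q$ with $P\in s_p$ and $Q\in s_q$, and so
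equals $(P\cap V_\beta)\cap(Q\cap V_\beta)$. These two factors lie in
$s_u\cup\{V_\beta\}$ and are not both $V_\beta$, so their intersection lies in
$s_u$. By Fact~\ref{fact_Neeman}\ref{it_amalg} again,
$t\cup s_u\in\MM_\alpha$.

Also $c_p\cup c_q$ is a function, since $c_p\cap M\subseteq c_q\subseteq M$, and
$c_u$ extends the part of it in $V_\beta$. So we can define a precondition
\[
p^*:=\big(t\cup s_u,\ A_p\cup A_q\cup A_u,\ w,\ c_p\cup c_q\cup c_u\big),
\]
where $w$ is as follows. Let $w\res\beta:=w_u$ and $w(\beta):=\tau$. Above
$\beta$ the domains of $w_p$ and $w_q$ are disjoint, since the first avoids $M$
and the second is contained in $M$. The domain of $w$ above $\beta$ is their
union.
\begin{itemize}
\item For $\gamma>\beta$ in $\dom w_p$, let $w(\gamma):=w_p(\gamma)$.
\item For $\gamma>\beta$ in $\dom w_q$, let $\delta$ be least such that
$\delta>\gamma$ and either $V_\delta\in s_p$ or $\delta=\alpha$. By
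Lemma~\ref{lem_compare}, the set
\[
L_\gamma:=\{N\cap V_\delta\mid N\in A_p \text{ and } \gamma\in N\}
\]
is linearly ordered by $\in$. One of its members is $M\cap V_\delta$, which
contains $\gamma$ and $w_q(\gamma)$. By Lemma~\ref{lem_chain} choose $w(\gamma)$
forced to be below $w_q(\gamma)$, and generic for $M\cap V_\delta$ and for all
later members of $L_\gamma$.
\end{itemize}

\begin{claim}\label{clm_amalg}
$p^*$ is a condition extending $p$ and $q$.
\end{claim}
\begin{proof}
We follow Remark~\ref{rem_check}. Since $u$ extends $p\res\beta$ and
$q\res\beta$, we have $p^*\res\beta=u$. This takes care of the coordinates below
$\beta$. At coordinates $\gamma\ge\beta$ the order requirements hold by the
choice of $w$. No node of $A_u$ contains such a $\gamma$, so it remains to check
$(*)_\gamma$ for nodes $N\in A_p\cup A_q$ with $\gamma\in N$.

If $\gamma=\beta$, this holds because $u$ forces $\tau$ to be below both
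$w_p(\beta)$ and $w_q(\beta)$.

Suppose $\gamma>\beta$ and $\gamma\in\dom w_p$. Then $\gamma\notin M$, while the
nodes of $A_q$ are subsets of $M$. So $N\in A_p$, and the requirement is
inherited from $p$.

Suppose $\gamma>\beta$ and $\gamma\in\dom w_q$. If $N\in A_q$, the requirement
is inherited from $q$. So let $N\in A_p$, and let $N':=N\cap V_\delta\in
L_\gamma$. By Observation~\ref{obs_local} it suffices to treat $N'$. If
$N'\notin M\cap V_\delta$, then $w(\gamma)$ was chosen to be generic for $N'$.
Otherwise $N'\in M$. As $p$ is closed, $N'\in A_p\cap M\subseteq A_q$. So
$q\res\gamma$ already forces that $w_q(\gamma)$ is generic for $N'$, and
$p^*\res\gamma$ forces the same of $w(\gamma)$.
\end{proof}

Finally, suppose $M\cap\dom w_p=\emptyset$. Take any $q\in D'\cap X$, which
exists by elementarity, and form $t$ as before. Let
$p^*:=(t,A_p\cup A_q,w,c_p\cup c_q)$, where the two displayed items now define
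$w$ on all of $\dom w_p\cup\dom w_q$. The last two paragraphs of the proof of
Claim~\ref{clm_amalg} show that $p^*$ is a condition extending $p$ and $q$.
\end{proof}

\begin{corollary}\label{cor_cardinals}
$\PP$ is proper, and it preserves all cardinals and all regular cardinals
$\ge\kappa$.
\end{corollary}
\begin{proof}
Properness follows from Lemmas~\ref{lem_top} and~\ref{lem_proper}. Since
$|\PP|=\kappa$, it remains to see that $\kappa$ stays regular. Suppose
$\mu<\kappa$ and $p\Vdash\dot f:\mu\to\kappa$. As $\kappa$ is inaccessible,
there is $Y\prec H_\chi$ containing $\fA,p,\mu,\dot f$ such that
$Y\cap V_\kappa=V_\beta$ for some $\beta\in Z$. By Lemma~\ref{lem_free},
$p':=(s_p\cup\{V_\beta\},A_p,w_p,c_p)$ is a condition below $p$.

Let $q\le p'$ and $\xi<\mu$. Then $q\res\beta\in Y$ and $q\res\beta\le p$. By
elementarity some $u\le q\res\beta$ in $Y\cap\PP=\PP_\beta$ decides
$\dot f(\xi)$, with a value less than $\beta$. The condition $u\wedge q$ extends
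$q$ and forces this value. So $p'$ forces that the range of $\dot f$ is
contained in $\beta$.
\end{proof}

\begin{theorem}\label{thm_PFA}
$\PP$ forces PFA.
\end{theorem}
\begin{proof}
Suppose $p$ forces that $\dot\QQ$ is proper, that
$\langle\dot D_\xi\mid\xi<\omega_1\rangle$ is a sequence of dense subsets of
$\dot\QQ$, and that no filter meets them all. We may assume that every condition
forces $\dot\QQ$ to be a proper poset whose underlying set is contained in a
fixed ordinal $\mu$. Take $j:V\to N$ with critical point $\kappa$ and
$j(F)(\kappa)=\dot\QQ$, where $N$ is closed under sequences long enough that
$j\res\mu\in N$, that $N$ contains $\PP*\dot\QQ$, and that $N$ agrees that
$\dot\QQ$ is forced to be proper. Then $\kappa\in j(Z)$. In the construction of
$j(\PP)$ in $N$, the poset at stage $\kappa$ is $\PP$ and the name is $\dot\QQ$.

Add $V_\kappa$ to $s_p$, and add to $w_p$ any $\tau_0\in T_\kappa^N$ at
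coordinate $\kappa$. No node of $A_p$ contains $\kappa$, so the result is a
condition $p^*\in j(\PP)$. For $q\le p^*$ let
$\pi(q):=(q\res\kappa,w_q(\kappa))$. This map is order preserving. By
Lemma~\ref{lem_wedge}, whenever $(u,\tau)\le\pi(q)$ there is $q'\le q$ with
$\pi(q')=(u,\tau)$ and $q'\le u$.

Let $K\ni p^*$ be $j(\PP)$-generic over $V$. By the previous paragraph, the
image of $K$ under $\pi$ generates a filter $G*g\in N[K]$ which is
$\PP*\dot\QQ$-generic over $V$, with $p\in G$ and $G\subseteq K$. Since $j$ is
the identity on $\PP$, it lifts to $j:V[G]\to N[K]$. The set $j[g]$ belongs to
$N[K]$, and it generates a filter on $j(\dot\QQ^G)$ which meets every member of
\[
j\big(\langle\dot D^G_\xi\mid\xi<\omega_1\rangle\big)
=\langle j(\dot D^G_\xi)\mid\xi<\omega_1\rangle .
\]
By elementarity $V[G]$ has a filter meeting every $\dot D^G_\xi$. This
contradicts $p\in G$.
\end{proof}

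\section{Coding the generic filter by a real}\label{sec_coding}

Let $G$ be $\PP$-generic over $V$, and let $H:=\{s_p\mid p\in G\}$, which is a
filter on $\MM$. By Lemma~\ref{lem_free}, $\bigcup_{p\in G}c_p$ is a total
function on $I\times\omega$. Write $y_i(n)$ for its value at $(i,n)$. Define
\[
r:=\{n<\omega\mid y_0(n)=0\},
\]
which is infinite, again by Lemma~\ref{lem_free}. For $i=(\gamma,u)\in J$, let
$b_i:=1$ if $\{V_\gamma\}\in H$ and $u\in G$, and let $b_i:=0$ otherwise. Define
$x_i\in\omega^\omega$ by
\begin{equation}\label{eq_x}
x_i(n):=
\begin{cases}
b_i & \text{if } n\in r \text{ and } n\ge y_i(0),\\
y_i(n+1) & \text{otherwise.}
\end{cases}
\end{equation}
We identify $\vec x:=\langle x_i\mid i\in J\rangle$ with the filter of all
finite restrictions of the function $(i,n)\mapsto x_i(n)$.

\begin{lemma}\label{lem_generic}
$H\times\vec x$ is $\MM\times\CC(J)$-generic over $V$.
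\end{lemma}
\begin{proof}
Call $p\in\PP$ \emph{decided} if it decides $\dot b_i$ for every
$i\in J\cap\supp(c_p)$.

\begin{claim}\label{clm_decided}
The decided conditions are dense.
\end{claim}
\begin{proof}
If $p$ is not decided, let $\ell(p)$ be the largest level of an
$i\in J\cap\supp(c_p)$ such that $p$ does not decide $\dot b_i$. It suffices to
find an extension of $p$ which is decided or has a smaller value of $\ell$.

Let $\gamma:=\ell(p)$. Some side condition extending $s_p$ contains $V_\gamma$,
since otherwise $p$ would force $\dot b_i=0$ for all $i$ of level $\gamma$. By
Lemma~\ref{lem_free} we can therefore extend $p$ to $p'$ with
$V_\gamma\in s_{p'}$ and $c_{p'}=c_p$. Choose $v\le p'\res\gamma$ in
$\PP_\gamma$ such that whenever $(\gamma,u)\in\supp(c_p)$ and $u\in\PP_\gamma$,
either $v\le u$ or $v$ is incompatible with $u$ in $\PP_\gamma$.

In the first case $v\wedge p'$ forces $u\in\dot G$. In the second case it forces
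$u\notin\dot G$, since a common extension $q$ of $v\wedge p'$ and $u$ would give
the common extension $q\res\gamma$ of $v$ and $u$. If
$u\in V_\gamma\setminus\PP_\gamma$, then $u$ is not a condition at all. So
$v\wedge p'$ decides $\dot b_i$ for every $i\in\supp(c_p)$ of level at least
$\gamma$. All new elements of $J$ in its support have level less than $\gamma$.
\end{proof}

Let $E\subseteq\MM\times\CC(J)$ be open and dense, and let $p$ be decided. We
find an extension of $p$ forcing that $H\times\vec x$ meets $E$. Put
$B:=J\cap\supp(c_p)$. By Lemma~\ref{lem_free} we may assume that, for some
$k<\omega$,
\[
\dom c_p=(\{0\}\times k)\cup(B\times(k+1)).
\]
By \eqref{eq_x}, $p$ then decides $\dot x_i(n)$ for all $(i,n)\in B\times k$.
Let $e\in\CC(J)$ record these values. Choose $(t,e')\le(s_p,e)$ in $E$ such that
$\dom e'=B'\times k'$, with $B'\supseteq B$ and $k'\ge k$. Extend $c_p$ to $d$
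by setting
\begin{align*}
d(0,n)&:=1 && \text{for } k\le n<k',\\
d(i,0)&:=k' && \text{for } i\in B'\setminus B,\\
d(i,n+1)&:=e'(i,n) && \text{for } (i,n)\in(B'\times k')\setminus(B\times k).
\end{align*}
By Lemma~\ref{lem_free}, $q:=(t,A_p,w_p,d)$ is a condition extending $p$, and it
forces $t\in\dot H$.

Consider $(i,n)\in(B'\times k')\setminus(B\times k)$. If $i\in B$, then
$k\le n<k'$ and $q$ forces $n\notin\dot r$. If $i\notin B$, then $q$ forces
$n<\dot y_i(0)$. In both cases the second clause of \eqref{eq_x} applies, so $q$
forces $\dot x_i(n)=e'(i,n)$. Hence $q$ forces $(t,e')\in H\times\vec x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Let $W:=V[H][\vec x\,]$. By Lemma~\ref{lem_generic} it is an
$\MM\times\CC(J)$-generic extension of $V$, and it is contained in $V[G]$.

By Corollary~\ref{cor_cardinals}, $\omega_1^V$ and the cardinals of $V$ which
are at least $\kappa$ remain cardinals in $V[G]$, and the regular ones among
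them remain regular. By Lemma~\ref{lem_W}\ref{it_collapse}, $W$ has no other
uncountable cardinals. So $W$ and $V[G]$ have the same cardinals and the same
regular cardinals, hence the same cofinalities, and $\kappa=\omega_2$ in both.
Together with Theorem~\ref{thm_PFA} this gives (1) and (2).

For (3), by \eqref{eq_x} the bit $b_i$ is the eventual value of $x_i$ on the
infinite set $r$. So $\langle b_i\mid i\in J\rangle\in W[r]$. By
Fact~\ref{fact_Neeman}\ref{it_top}, Lemma~\ref{lem_free} and density, there are
unboundedly many $\gamma\in Z$ with $\{V_\gamma\}\in H$. Therefore
\[
G=\{u\mid b_{(\gamma,u)}=1 \text{ for some } \gamma\}\in W[r],
\]
and $W[r]=V[G]$.

The set $\omega^\omega\cap V$ has size less than $\kappa$ in $V$, and so has
size at most $\aleph_1$ in both $W$ and $V[G]$. By
Lemma~\ref{lem_W}\ref{it_nodom} it is unbounded in $W$, so $W$ satisfies
$\mathfrak b=\omega_1$. In $V[G]$ it is bounded, because PFA implies
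$\mathrm{MA}_{\omega_1}$. Thus $W\ne V[G]=W[r]$, and $r\notin W$. \qed

\section{Concluding remarks}\label{sec_conclusion}

\begin{remark}\label{rem_sharp}
Suppose $W$ is an inner model which has the correct $\omega_2$ and omits a real.
By a theorem of Gitik~\cite{Git}, $[\omega_2]^\omega\setminus W$ is stationary.
It reflects to no ordinal $\delta\in[\omega_1,\omega_2)$, since $W$ contains a
continuous increasing $\omega_1$-chain of countable sets with union $\delta$.
The axiom $\mathrm{PFA}^+$ implies that every stationary subset of
$[\omega_2]^\omega$ reflects to such an ordinal (see \cite{Bau,FMS}). So
Theorem~\ref{thm_main} is false for $\mathrm{PFA}^+$.
\end{remark}

Caicedo and Veli\v{c}kovi\'c conjectured that two models $W\subseteq V$ of MM
with the same cardinals have the same $\omega_1$-sequences of ordinals; see
\cite{Via,GT}. Theorem~\ref{thm_main} does not decide this conjecture. It shows
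that in the analogous statement for PFA, the hypothesis on the inner model cannot
be omitted, even for set-generic extensions which preserve cofinalities.

By \cite{CV}, a model $W$ as in (1)--(3) of Theorem~\ref{thm_main} can never
satisfy BPFA. The one constructed here does not satisfy
$\mathrm{MA}_{\omega_1}$, which suggests:

\begin{question}
Is PFA consistent with the existence of an inner model of
$\mathrm{MA}_{\omega_1}$ which has the correct $\omega_2$ and omits a real?
\end{question}

\end{document}
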